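# Resource pooling and heavy-traffic delay in slotted Aloha networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The queues of a buffered slotted Aloha system interact, and its mean delay has been known exactly only for two users. We determine the heavy-traffic backlog for any number of users, any connected interference topology, any monotone multipacket reception model, and general i.i.d. batch arrivals. The reason a formula exists is that contention probabilities tuned to the Pareto frontier make a weighted sum of the queues behave as a single queue. Our results include *i)* an exponential limit law for this sum, with explicit mean and a polynomial error bound, *ii)* matching stability and instability conditions, showing that the stability region of one such control is a half-space to first order, *iii)* the region of mean backlogs achievable by fine-tuning the control, and *iv)* for the collision channel, the optimal heavy-traffic delay over two standard classes of controls.

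## I. Introduction

This paper concerns the backlog and delay of finite-user slotted Aloha operated near its maximum throughput. There are $n\ge2$ users with infinite buffers, and the vector of queue lengths evolves as
$$Q(t+1)=Q(t)+A(t)-D(t).$$
The arrival vectors $A(t)\in\mathbb Z_+^n$ are i.i.d. with mean $\lambda$ and $\mathbb P(A=0)>0$. Their components may be dependent. In each slot, every user $i$ with a non-empty queue contends independently with probability $p_i$, and we call $p$ the *control*. Given the set $T$ of contenders, the departure vector $D(t)\in\{0,1\}^n$ is drawn, independently of the arrivals and the past, from a law that depends only on $T$. It vanishes outside $T$.

Write $s_i(T)=\mathbb P(D_i=1\mid T)$, and say that $j$ *interferes with* $i$ if $s_i(T\cup\{j\})<s_i(T)$ for some $T\ni i$. We make two assumptions on the channel:

- $s_i(\{i\})>0$, and $s_i(T)\ge s_i(T')$ whenever $i\in T\subseteq T'$.
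- The directed graph of interference is strongly connected.

The *collision channel* is the case in which a packet succeeds exactly when it is sent alone. Conflict graphs, capture, and SINR reception with i.i.d. fading also fit the model.

The empty state is reachable from every state when $p\in(0,1)^n$, so there is then at most one stationary distribution. We call the system *stable* if it has a stationary distribution, and write $Q$ for a vector with that law. By Little's law, the mean delay of user $i$ is $\mathbb EQ_i/\lambda_i$.

When no queue is empty, the service rates are
$$x_i(p)=\sum_{T\ni i}s_i(T)\prod_{j\in T}p_j\prod_{j\notin T}(1-p_j).\tag{1}$$
These worst-case rates define the region $\Lambda=\{\lambda\ge0:\lambda\le x(p)\text{ for some }p\}$.

### A. Motivation

Xie, Walsh, and Weber [1] study $\Lambda$ for the collision channel. They show how to test whether a rate vector belongs to it and how to construct a stabilizing control. Reasoning by analogy with the delay of a single queue, they propose to select a control by maximizing some norm of the excess rates $x(p)-\lambda$. This leaves two questions: which norm is the right one, and what delay results?

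The difficulty is the one that makes the stability problem hard. An empty queue does not interfere, so each service rate depends on the joint state of all the queues. Near the Pareto frontier of $\Lambda$, both usual ways around this fail. For $n$ symmetric users, the worst-case rates overestimate the delay by a factor of order $n$, and treating the queues as independent gives the wrong power of the distance to capacity.

### B. Related work

The stability problem goes back to Tsybakov and Mikhailov [2]. Bounds were obtained by Rao and Ephremides [3], among others, and Szpankowski [4] gave a criterion involving unknown stationary probabilities. The conjecture that $\Lambda$ is, up to its boundary, the set of all stabilizable rates on the collision channel was proved by Anantharam [5] for one correlated arrival law. Bordenave, McDonald, and Proutière [6] established it asymptotically in $n$. The geometry of $\Lambda$ was studied by Post [7] and in [1], and for general topologies by Gupta and Stolyar [8].

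Less is known about delay. Sidi and Segall [9] found the mean delay of two symmetric users. Further two-user results are due to Nain [10], Naware, Mergen, and Tong [11], and Dimitriou and Pappas [12]. For more users there are bounds, such as those of Szpankowski [13], and heuristics, such as the diffusion approximation of Takagi and Kleinrock [14]. We know of no previous heavy-traffic limit theorem for the stationary backlog of three or more users.

In queueing theory, resource pooling is usually derived from state space collapse under a queue-aware scheduler, as in Stolyar [15], or from exact work conservation, as for generalized processor sharing [16]. Aloha has no scheduler and is not work conserving in general. Diffusion limits for two coupled queues were obtained by Atar and Budhiraja [17].

Our key estimate is a discrete, steady-state relative of the theorem of Reiman and Williams [18] that a semimartingale reflected Brownian motion does not push at intersections of faces. That theorem does not apply here, because our reflection matrix is annihilated by a positive vector. The use of power functions at a corner goes back to Varadhan and Williams [19]. Our last step is Kingman's single-queue argument [20], in the form given by Stein's method [21].

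### C. Summary of results

Let $x(q)$, with $q\in(0,1)^n$, be a point of the Pareto frontier with normal vector $w$. We show that, as $\lambda$ approaches $x(q)$ and $p$ approaches $q$ in the manner specified in Prop. 1, the workload $w\cdot Q$ is asymptotically exponential with mean
$$\frac{\operatorname{Var}(w\cdot A)+\operatorname{Var}(w\cdot D)}{2\,w\cdot(x(p)-\lambda)}.\tag{2}$$
Here $D$ is the departure vector when no queue is empty. The norm asked for in [1] is therefore a weighted $\ell_1$ norm.

For example, take $n$ symmetric users on the collision channel, with $p_i=1/n$ and independent Bernoulli arrivals of total rate $\rho\mu_n$, where $\mu_n=(1-1/n)^{n-1}$. Then
$$\lim_{\rho\uparrow1}\,(1-\rho)\sum_i\mathbb EQ_i=1-\frac{n+1}{2n}\,\mu_n.\tag{3}$$
For $n=2$ this agrees with [9]. The worst-case rates give $n-\mu_n$ instead (Table I), and the independence approximation predicts a backlog of order $(1-\rho)^{-1/2}$.

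**Table I.** Limit of $(1-\rho)$ times the mean total backlog.

| | $n=2$ | $n=3$ | $n=4$ | $n=5$ | $n=10$ |
|---|---|---|---|---|---|
| Aloha, from (3) | 0.625 | 0.704 | 0.736 | 0.754 | 0.787 |
| Worst-case rates | 1.500 | 2.556 | 3.578 | 4.590 | 9.613 |

We do not settle the conjecture that $\Lambda$ is the full stability region for general arrival laws. Our stability results concern controls near $q$, and all limits are taken with the network fixed.

### D. Organization and contributions

In §II we state the main result, Prop. 1. In §III we construct a function that bounds the effect of states with several empty queues; this is the main technical contribution. In §IV we use it to prove Prop. 1. In §V we determine the achievable backlogs and the delay-optimal controls, and §VI concludes.

We write $[n]=\{1,\dots,n\}$, $|\cdot|$ for the $\ell_1$ norm, and $\|\cdot\|$ for the Euclidean norm. The restriction of a vector $y$ to the coordinates in $S$ is $y_S$. Vector inequalities hold in each component.

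## II. Efficient controls and resource pooling

**Definition 1.** A control $q\in(0,1)^n$ is *efficient*, with weights $w$, if $w\ge0$ is a nonzero vector such that
$$w\cdot R_j=0\quad\text{for all }j,\qquad\text{where }R_j\equiv q_j\,\partial_jx(q).$$

If $q\in(0,1)^n$ and $x(q)$ is Pareto optimal in $\Lambda$, then no direction of change in $q$ increases all the rates to first order. Gordan's theorem of the alternative then shows that $q$ is efficient.

Let $R_{ij}$ be the $i$th entry of $R_j$. By (1), $R_{jj}>0$. For $i\ne j$ we have $R_{ij}\le0$, with strict inequality exactly when $j$ interferes with $i$. If $w_j=0$, then $w\cdot R_j=0$ forces $w_i=0$ for all such $i$. Strong connectivity therefore gives $w>0$.

**Example 1.** On the collision channel, put $\pi(p)=\prod_j(1-p_j)$, so that $(1-p_i)x_i(p)=p_i\pi(p)$. Every positive probability vector $q$ is efficient, with $w=\mathbf 1-q$ and $w\cdot x(q)=\pi(q)$.

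**Example 2.** On a connected conflict graph, $x_i(p)=p_i\prod_{j\sim i}(1-p_j)$. For any vector $\nu>0$, the control $q_j=\nu_j/(\nu_j+\sum_{i\sim j}\nu_i)$ is efficient, with $w_i=\nu_i/x_i(q)$ (cf. [8]).

**Definition 2.** Fix an efficient control $q$ with weights $w$. For a control $p$ and an arrival law, set
$$\epsilon\equiv w\cdot(x(p)-\lambda),\qquad \eta\equiv|x(p)-\lambda|,\qquad\kappa\equiv|p-q|.$$
Let $\sigma^2\equiv\operatorname{Var}(w\cdot A)+\operatorname{Var}(w\cdot D)$, where $D$ is the departure vector under $p$ when no queue is empty.

**Proposition 1 (resource pooling).** *Let $q$ be efficient with weights $w$, and let $M<\infty$. There are $\beta\in(0,1)$ and $C_*<\infty$ such that the following holds for every control and arrival law with $\mathbb E|A|^3\le M$ and $\eta+\kappa\le1/C_*$. Put $\zeta=\eta^{1+\beta}+\kappa\eta$.*

1. *If $\epsilon<-C_*\zeta$, the system is unstable.*
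2. *If $\epsilon>C_*\zeta$, the system is stable. Moreover, if $X$ is exponential with mean one, then every 1-Lipschitz function $h$ satisfies*
$$\Big|\,\mathbb E\,h\Big(\frac{2\epsilon}{\sigma^2}\,w\cdot Q\Big)-\mathbb E\,h(X)\Big|\le C_*\frac{\zeta}{\epsilon}.\tag{4}$$

Taking $h(t)=t$ shows that (2) is the mean workload, up to a relative error $C_*\zeta/\epsilon$. If $\lambda<x(p)$, then $\eta$ and $\epsilon$ are comparable, and this error is $O(\eta^\beta+\kappa)$.

**Remark 1.** The proposition does not require $\lambda\le x(p)$. The single control $q$ stabilizes every nearby $\lambda$ that lies below the tangent hyperplane at $x(q)$ by a margin of order $|x(q)-\lambda|^{1+\beta}$. It stabilizes none that lies above the hyperplane by that margin. The worst-case criterion certifies only an orthant inside this half-space.

**Example 3.** For symmetric users on the collision channel, take $w=\mathbf 1$. Then $\epsilon=(1-\rho)\mu_n$ and $\sigma^2\to\mu_n(1-\mu_n/n)+\mu_n(1-\mu_n)$, which gives (3).

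**Example 4.** On a ring of $n\ge5$ users, take $p_i=q_i=1/3$, $w=\mathbf 1$, and independent Bernoulli arrivals of rate $\rho\mu$, where $\mu=4/27$. Neighbors never succeed together, users at distance two do so with probability $8/243$, and more distant users are independent. Hence
$$\sigma^2/n\to2\mu(1-\mu)-4\mu^2+\tfrac{16}{243}=\tfrac{168}{729}.$$
The mean total backlog is therefore asymptotic to $7/(9(1-\rho))$, whatever the length of the ring.

The mechanism behind Prop. 1 is that $x(p)$ is affine in each coordinate. Under the control $q$, emptying queue $j$ changes the service vector by exactly $-R_j$, so it does not change the rate at which workload is served. This cancellation fails when two or more queues are empty, and the error can then have either sign. The next section controls those states.

## III. A corrector for states with several empty queues

In this section and the next, $c$ and $C$ denote positive constants that depend only on the channel, $q$, $w$, and $M$. They may change from line to line. We assume that $\eta+\kappa$ is below a sufficiently small such constant.

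Let $\xi=A-D$ be the increment from state $y$, and let $b=b(y)$ be its mean. For a function $f$ of the state, write
$$\Delta f=f(y+\xi)-f(y),\qquad\mathcal Gf=\mathbb E\,\Delta f,\qquad\Gamma(f,g)=\mathbb E[\Delta f\,\Delta g],\qquad\Gamma(f)=\Gamma(f,f).$$
Then $\mathcal G(fg)=f\,\mathcal Gg+g\,\mathcal Gf+\Gamma(f,g)$. We call $f$ *Lipschitz* if $|\Delta f|\le C|\xi|$.

Let $\mathbb I_1$ be the indicator that exactly one queue is empty, and $\mathbb I_2$ the indicator that at least two are. Put
$$Z=w\cdot y,\qquad z=1+Z,\qquad u=\mathbb I_2+\kappa\,\mathbb I_1.$$
For $S\subseteq[n]$, let $\mathcal X_S$ be the set of states whose empty queues all lie in $S$, and let $r=r_S(y)=1+|y_S|$. We will use five elementary facts.

**(F1)** If no queue is empty, then $b=\lambda-x(p)$. If only queue $j$ is empty, then
$$b=\lambda-x(p)+p_j\partial_jx(p)=R_j+O(\eta+\kappa).$$
Since $w\cdot p_j\partial_jx(p)=O(\kappa)$, there is a constant $C_0$ such that, in every state,
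$$|b|\le\eta+C(\mathbb I_1+\mathbb I_2),\qquad|\mathcal GZ+\epsilon|\le C_0u.\tag{5}$$

**(F2)** If no queue is empty, then $D$ equals $0$, and equals each unit vector, with probability at least $c$. Hence $\mathbb E(v\cdot\xi)^2\ge\operatorname{Var}(v\cdot D)\ge c\|v\|^2$ for all $v$. In particular, $c\le\sigma^2\le C$.

**(F3)** From any state and for any $j$, the event $\{D=0,\ A_j\ge1\}$ has probability at least $c$. This uses $\mathbb P(A_j\ge1)\ge\lambda_j^2/\mathbb EA_j^2$.

**(F4)** Let $F$ be a function of $y_S$ that is homogeneous of degree $a\in(0,1]$ and smooth on $\mathbb R_+^S\setminus\{0\}$. Then $|\Delta F|\le Cr^{a-1}|\xi|$ and, for $y_S\ne0$,
$$\mathcal GF=b\cdot\nabla F+\tfrac12\mathbb E[\xi^{\mathsf T}\nabla^2F\,\xi]+O(r^{a-3}).$$
Indeed, no coordinate decreases by more than one. If $|y_S|\ge2n$, the whole segment from $y_S$ to $y_S+\xi_S$ has norm at least $|y_S|/2$, and Taylor's theorem applies. The other states are covered by enlarging the constants.

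**(F5)** For $\theta\in(0,1)$, $\delta>0$ and $r\ge1$,
$$\eta r^{\theta-1}\le\delta r^{\theta-2}+\delta^{\theta-1}\eta^{2-\theta},\qquad r^{\theta-1}\le\delta+C_{\delta,\theta}\, r^{\theta-2}.$$
For the first inequality, distinguish the cases $\eta r\le\delta$ and $\eta r>\delta$.

The first lemma says that every proper subset of the users has a linear functional that increases on each of its faces.

**Lemma 1.** *For every non-empty $S\subsetneq[n]$ there is a vector $\ell^S$, positive on $S$ and zero elsewhere, with $\ell^S\cdot R_j>0$ for all $j\in S$. Moreover, $R_1,\dots,R_n$ span $w^\perp$.*

*Proof.* Set $P_{ji}=-w_iR_{ij}/(w_jR_{jj})$ for $i\ne j$, and $P_{jj}=0$. This is an irreducible stochastic matrix. For any vector $t$,
$$\sum_iw_it_iR_{ij}=w_jR_{jj}\Big(t_j-\sum_iP_{ji}t_i\Big).$$
Let $t_j$ be the mean exit time from $S$ of the chain $P$ started at $j$, and put $\ell^S_j=w_jt_j$. The bracket then equals one for $j\in S$. Finally, the bracket vanishes for all $j$ only if $t$ is constant, so only multiples of $w$ are orthogonal to every $R_j$. ∎

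The second lemma shows that a lower bound on a drift need only be checked far from the origin.

**Lemma 2.** *Let $S\ne\emptyset$, and let $f\ge0$ be a function of $y_S$ with $cr^a-C\le f\le Cr^2$ for some constant $a>0$. Let $\omega$ and $\omega'$ be functions with $cr^{-2}\le\omega\le C$ and $\omega'\ge0$. Suppose that $\mathcal Gf\ge\omega-\omega'$ at all states of $\mathcal X_S$ with $r\ge r_0$, where $r_0$ is a constant.*

*Then there is a function $\tilde f\ge0$ of $y_S$ with $\mathcal G\tilde f\ge c\,\omega-\omega'$ on all of $\mathcal X_S$. The difference $\tilde f-f$ is bounded by $C$ and satisfies $\Gamma(\tilde f-f)\le Cr^{-2}$.*

*Proof.* Choose a constant $L$ with $f\le L$ for $r\le r_0$, and an integer $r_1$ with $f>L$ for $r>r_1$. Put $g=\exp(\gamma\min\{r,r_1+1\})$.

By (F3), $r$ increases with probability at least $c$. For a large constant $\gamma$ we therefore have $\mathcal Gg\ge1$ whenever $r\le r_1$. Also $g$ is bounded, and $\Delta g=0$ for $r>r_1+n$. Hence $\mathcal Gg\ge-C\omega$ everywhere.

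Let $\tilde f=\max\{f,L\}+\delta g$ for a small constant $\delta$.

- Where $f\le L$, the first term has non-negative drift, so $\mathcal G\tilde f\ge\delta\ge c\,\omega$.
- Where $f>L$, the first term has drift at least $\mathcal Gf$, so $\mathcal G\tilde f\ge(1-C\delta)\omega-\omega'$.

Finally, $\tilde f-f$ is bounded, and its increments vanish for $r>r_1+n$. ∎

We now build the corrector by induction on the set of queues that are allowed to be empty.

**Definition 3.** A *corrector for $S$*, with exponent $\theta\in(0,1)$, is a Lipschitz function $H$ of $y_S$ such that $0\le H\le Cr^\theta$ and
$$\mathcal GH\ge c\big(\mathbb I_2+r^{-\theta}\Gamma(H)\big)-C\eta^{2-\theta}\quad\text{on }\mathcal X_S.\tag{6}$$

A corrector remains one if its exponent is increased. The term $\Gamma(H)$ in (6) will pay for the errors made when correctors are glued together.

**Lemma 3 (gluing).** *Let $S\subseteq[n]$ with $|S|\ge2$. Suppose that for each $k\in S$ the set $S\setminus\{k\}$ has a corrector $H_k$ with exponent $\theta$. Then there is a Lipschitz function $K$ of $y_S$, with $0\le K\le Cr^\theta$, such that on $\mathcal X_S$*
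$$\mathcal GK\ge c\big(\mathbb I_2+r^{-\theta}\Gamma(K)\big)-C\big(r^{\theta-1}\mathbb I_1+r^{\theta-2}+\eta^{2-\theta}\big).\tag{7}$$

*Proof.* Put $a_k=y_k/r$ and $K=\sum_{k\in S}a_k^2H_k$. The identity $r\,\Delta a_k=\xi_k-(a_k+\Delta a_k)\Delta r$ gives
$$|\Delta a_k|\le\min\{1,2|\xi|/r\},\qquad|\mathcal G(a_k^2)|\le C\big(|b|/r+r^{-2}\big).$$
Since $H_k(y+\xi)\le C(r+|\xi|)^\theta$, it follows that
$$|\Delta K|\le\sum_ka_k^2|\Delta H_k|+Cr^{\theta-1}|\xi|.$$
Thus $K$ is Lipschitz, and
$$\Gamma(K)\le C\sum_ka_k^2\,\Gamma(H_k)+Cr^{2\theta-2}.\tag{8}$$

We bound the three terms of $\mathcal G(a_k^2H_k)$. First, if $a_k>0$, then $y\in\mathcal X_{S\setminus\{k\}}$. Since $r_{S\setminus\{k\}}\le r$, (6) gives
$$a_k^2\,\mathcal GH_k\ge c\,a_k^2\big(\mathbb I_2+r^{-\theta}\Gamma(H_k)\big)-C\eta^{2-\theta}.$$
Second, $\Gamma(a_k^2,H_k)=2a_k\Gamma(a_k,H_k)+\mathbb E[(\Delta a_k)^2\Delta H_k]$. By the Cauchy–Schwarz inequality and the third moment bound,
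$$|\Gamma(a_k^2,H_k)|\le C\frac{a_k}{r}\sqrt{\Gamma(H_k)}+Cr^{-2}\le\frac c2\,a_k^2r^{-\theta}\Gamma(H_k)+Cr^{\theta-2}.$$
Third, by (5),
$$|H_k\,\mathcal G(a_k^2)|\le Cr^{\theta-1}(\eta+\mathbb I_1+\mathbb I_2)+Cr^{\theta-2}.$$

Now sum over $k$. We have $\sum_ka_k^2\ge1/(4n)$ unless $r=1$, and that case is covered by the term $Cr^{\theta-2}$. Using (8), and absorbing $\eta r^{\theta-1}$ and $r^{\theta-1}\mathbb I_2$ by (F5), we obtain (7). ∎

**Lemma 4.** *Every non-empty $S\subsetneq[n]$ has a corrector.*

*Proof.* If $|S|=1$, then $\mathbb I_2=0$ on $\mathcal X_S$, and $H=0$ will do. Let $|S|\ge2$. By induction and Lemma 3, there is a function $K$ satisfying (7) for some $\theta<1$. We cancel its error terms with a power of a convex function. Let
$$Y=\ell^S\cdot y+\delta\|y_S\|,\qquad F=Y^\tau,$$
where the constant $\delta>0$ is so small that $R_j\cdot\nabla Y\ge c$ for all $j\in S$. The exponent $\tau\in(\theta,1)$ is chosen below. For $y_S\ne0$, $Y$ is comparable to $r$.

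Suppose that no queue is empty. The Hessian of $Y$ is positive semidefinite with trace $\delta(|S|-1)/\|y_S\|$. By (F2), $\mathbb E[\xi^{\mathsf T}\nabla^2Y\,\xi]\ge c/Y$. Since $\nabla Y$ is bounded,
$$\mathbb E[\xi^{\mathsf T}\nabla^2F\,\xi]\ge\tau Y^{\tau-2}\big(c-C(1-\tau)\big),$$
with $c$ and $C$ independent of $\tau$. Fix $\tau$ so close to one that the bracket is positive. In these states we also have $|b\cdot\nabla F|\le C\eta r^{\tau-1}$.

If only queue $j\in S$ is empty, then $b\cdot\nabla F\ge cr^{\tau-1}$ by (F1). In every state, $|\mathcal GF|\le Cr^{\tau-1}$. By (F4) and (F5), the three cases give, on $\mathcal X_S$ and for $r$ above a constant,
$$\mathcal GF\ge c\big(r^{\tau-2}+r^{\tau-1}\mathbb I_1\big)-C\big(r^{\tau-1}\mathbb I_2+\eta^{2-\tau}\big).$$

Add this to (7). Because $\theta<\tau<1$, for $r$ above a larger constant we get
$$\mathcal G(K+F)\ge\omega-C\eta^{2-\tau},\qquad\omega\equiv c\big(\mathbb I_2+r^{\tau-2}+r^{-\theta}\Gamma(K)\big).$$
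Apply Lemma 2 to $K+F$, and call the result $H$. Then
$$\Gamma(H)\le C\big(\Gamma(K)+r^{2\tau-2}\big),$$
so $r^{-\tau}\Gamma(H)\le C\omega$. Hence $H$ is a corrector with exponent $\tau$. ∎

The vector $\ell^S$ does not exist for $S=[n]$. In its place we use a function of the direction of $y$.

**Lemma 5.** *For each $a\in(0,1]$ there is a function $V_a$ with $0\le V_a\le Cz^a$ and $|\Delta V_a|\le Cz^{a-1}|\xi|$ such that, in every state,*
$$\mathcal GV_a\ge c\,z^{a-1}\mathbb I_1-Cz^{a-1}\big(\mathbb I_2+\eta+1/z\big).\tag{9}$$

*Proof.* Let $\Sigma=\{v\ge0:w\cdot v=1\}$. Take $v^0\in\Sigma$ whose set $S$ of zero coordinates is non-empty, and put $\varphi(v)=\ell^S\cdot v+\|v-v^0\|^2$. For small $t>0$, the set $\{v\in\Sigma:\varphi(v)\le t\}$ lies in a small ball around $v^0$. On this set, $v_j>0$ for $j\notin S$, and $R_j\cdot\nabla\varphi>0$ for $j\in S$.

Let $\psi\ge0$ be smooth and nondecreasing, with $\psi'(0)>0$, and constant on $[t,\infty)$. Then $R_j\cdot\nabla(\psi\circ\varphi)(v)\ge0$ whenever $v\in\Sigma$ and $v_j=0$. The inequality is strict near $v^0$. By compactness, a finite sum $f$ of such functions satisfies $R_j\cdot\nabla f(v)\ge c$ whenever $v\in\Sigma$ and $v_j=0$.

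Set $V_a(y)=Z^af(y/Z)$ and $V_a(0)=0$. Since $w\cdot R_j=0$, we have $R_j\cdot\nabla V_a\ge cZ^{a-1}$ when $y_j=0$ and $y\ne0$. The claims now follow from (F1) and (F4). ∎

**Proposition 2 (global corrector).** *There are a constant $\theta\in(0,1)$ and a Lipschitz function $H$, with $0\le H\le C(z^\theta+\kappa z)$, such that in every state and for $a\in\{0,\theta,1\}$,*
$$\mathcal G(z^aH)\ge z^a(u-Ce),\qquad e\equiv z^{\theta-2}+\kappa/z+\eta^{2-\theta}+\kappa\eta.\tag{10}$$

*Proof.* By Lemmas 3 and 4, there is a function $K$ satisfying (7) with $S=[n]$. In this case $r$ is comparable to $z$. Put
$$H=C_1(K+C_2V_\theta+\kappa V_1).$$
Choose $C_2$ so that (9) cancels the term $r^{\theta-1}\mathbb I_1$ in (7). By (F5), and since $\kappa$ is small, the negative terms containing $\mathbb I_2$ are absorbed by the positive one and by $Ce$. For a large $C_1$ we obtain
$$\mathcal GH\ge2u+z^{-\theta}\Gamma(K)-Ce.\tag{11}$$

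Along any transition, $z$ stays above a constant multiple of its initial value. Taylor's theorem and (5) therefore give
$$|\mathcal G(z^a)|\le Cz^{a-1}(\eta+u+1/z),\qquad\Gamma(z^a)\le Cz^{2a-2}.$$
Using (F5) again,
$$|H\,\mathcal G(z^a)|\le Cz^a(z^{\theta-1}+\kappa)(\eta+u+1/z)\le z^a(u+Ce).$$
By the Cauchy–Schwarz inequality,
$$|\Gamma(z^a,H)|\le Cz^{a-1}\big(\sqrt{\Gamma(K)}+z^{\theta-1}+\kappa\big)\le z^a\big(z^{-\theta}\Gamma(K)+Ce\big).$$
The product rule and (11) now give (10). ∎

## IV. Stability and the exponential law

We use two standard facts about a stationary chain. First, if $f(Q(1))-f(Q(0))$ is integrable, then $\mathbb E\,\mathcal Gf(Q)=0$; this follows by truncating $f$. Second, if $V,f\ge0$ and $\mathcal GV\le B-f$ for a number $B$, then $\mathbb Ef(Q)\le B$ [22, Thm. 14.3.7].

*Proof of Prop. 1.* Take $\theta$, $H$ and $e$ from Prop. 2, and let $\beta=1-\theta$. Then $e=z^{\theta-2}+\kappa/z+\zeta$. We first decide stability. We then show that the stationary law puts little weight near the origin, and little on states with empty queues. Finally we identify the law of the workload.

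**Step 1: stability and instability.** The functions $U^\pm=Z\pm C_0H+C$ are Lipschitz. They are comparable to $z$ for a suitable $C$, because $\kappa$ is small. By (5) and (10) with $a=0$,
$$\mathcal GU^-\le-\epsilon+Ce,\qquad\mathcal GU^+\ge-\epsilon-Ce.$$
Note that $e\to\zeta$ as $z\to\infty$. We take $C_*$ large.

Suppose that $\epsilon<-C_*\zeta$. Then $\mathcal GU^+>0$ on $\{U^+>L\}$ for some $L$. The Lipschitz function $\max\{U^+,L\}$ has non-negative drift everywhere, and positive drift on this set. By (F3) the set is reachable from every state, so any stationary law would give it positive mass. The mean drift would then be positive, which is impossible. This proves part 1.

Suppose from now on that $\epsilon>C_*\zeta$. Then $\mathcal GU^-\le-\epsilon/4$ outside a finite set, and Foster's criterion gives stability. Moreover,
$$\mathcal G\big((U^-)^3\big)\le3(U^-)^2\,\mathcal GU^-+Cz\le C_\epsilon-c\,\epsilon z^2,$$
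where $C_\epsilon$ depends only on our constants and on a positive lower bound for $\epsilon$. Hence, in stationarity,
$$\mathbb Ez^2\le C_\epsilon/(c\,\epsilon).\tag{12}$$
Every function used below is $O(z^2)$, and so has mean drift zero.

**Step 2: the weight near the origin.** The increment of $z^{1+\theta}$ exceeds its linear approximation, by convexity. On the event in (F3), the excess is at least $cz^{\theta-1}$. With (5), this gives
$$\mathcal G(z^{1+\theta})\ge cz^{\theta-1}-Cz^\theta(\eta+u).$$
Let $\Psi=z^{1+\theta}+C_3z^\theta H$, with $C_3$ large. By (10) with $a=\theta$, and since $\zeta\le2\eta$,
$$\mathcal G\Psi\ge cz^{\theta-1}-C\big(z^{2\theta-2}+\kappa z^{\theta-1}+\eta z^\theta\big).$$
For $z$ above a constant, the right side is at least $cz^{\theta-1}-C\eta z^\theta$. Lemma 2 modifies $\Psi$ so that a bound of this form holds in every state. Taking expectations and using (F5),
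$$\mathbb Ez^{\theta-1}\le C\eta\,\mathbb Ez^\theta\le\tfrac12\mathbb Ez^{\theta-1}+C\eta^{2-\theta}\,\mathbb Ez.$$
Thus $\mathbb Ez^{\theta-1}\le C\mathcal E$, where $\mathcal E\equiv\eta+\kappa+\zeta\,\mathbb Ez$.

**Step 3: the weight of the empty queues.** By (10) with $a=1$, we have $\mathbb E[zu]\le C\,\mathbb E[ze]$. By (9) with $a=1$, we have $\mathbb E\,\mathbb I_1\le C\,\mathbb E[\mathbb I_2+\eta+1/z]$. Together with Step 2 and $\mathbb I_2\le zu$, these give
$$\mathbb E[zu]+\mathbb E[\mathbb I_1+\mathbb I_2]\le C\mathcal E.\tag{13}$$

**Step 4: the exponential law.** For a 1-Lipschitz function $h$, let
$$g(t)=-\int_0^\infty \mathrm e^{-s}\big(h(t+s)-\mathbb Eh(X)\big)\,ds.$$
Then $g'-g=h-\mathbb Eh(X)$, $g(0)=0$, $|g'|\le1$, and $g'$ is 2-Lipschitz. Put $\alpha=2\epsilon/\sigma^2$ and $W=\alpha Z$. The function $\int_0^Wg$ has mean drift zero, so Taylor's theorem gives
$$\Big|\,\mathbb E\Big[\alpha\,g(W)\,\mathcal GZ+\frac{\alpha^2}{2}\,g'(W)\,\Gamma(Z)\Big]\Big|\le C\alpha^3.$$
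We have
$$|\mathcal GZ+\epsilon|\le C_0u,\qquad|g(W)|\le\alpha Z,\qquad|\Gamma(Z)-\sigma^2|\le C(\eta+\mathbb I_1+\mathbb I_2).$$
Divide by $\alpha\epsilon=\alpha^2\sigma^2/2$, and use (13) and $\alpha\le C\eta$. The result is
$$|\mathbb Eh(W)-\mathbb Eh(X)|=|\mathbb E[g'(W)-g(W)]|\le C\mathcal E\le C\Big(\eta+\kappa+\frac\zeta\epsilon\,\mathbb EW\Big).\tag{14}$$

Take $h(t)=t$. Since $\zeta/\epsilon<1/C_*$ and $\mathbb EW<\infty$, (14) yields $\mathbb EW\le2$ once $C_*$ is large. Finally, $\epsilon\le C\eta$ gives $\eta+\kappa\le\zeta/\eta\le C\zeta/\epsilon$. So (14) implies (4). ∎

## V. Achievable backlogs and delay-optimal controls

Fix an efficient control $q$. Consider a family of arrival laws with means $\lambda=\rho\,x(q)$, where $\rho\uparrow1$. Assume that their third moments are bounded and that $\operatorname{Var}(w\cdot A)$ converges. Let $\sigma_*^2$ be the limit of $\sigma^2$ under the control $q$, and put
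$$\epsilon_0\equiv(1-\rho)\,w\cdot x(q),\qquad B_*\equiv\frac{\sigma_*^2}{2\,w\cdot x(q)}.$$
The next proposition shows that fine-tuning the control cannot change the workload, but can divide it among the users in any proportion.

**Proposition 3 (conservation law and achievable region).**

1. *If $|p-q|=O(1-\rho)$, then the system is stable for $\rho$ near one, and $(1-\rho)\sum_iw_i\,\mathbb EQ_i\to B_*$.*
2. *For every positive probability vector $\phi$, there are such controls with $(1-\rho)\,w_i\,\mathbb EQ_i\to\phi_iB_*$ for all $i$. On the collision channel, if $\sum_iq_i=1$, they can be chosen with $\sum_ip_i=1$.*

*Proof.* Efficiency gives $\epsilon=\epsilon_0+O(\kappa^2)$, and $\eta=O(1-\rho)$. Hence $\zeta/\epsilon\to0$, and part 1 follows from Prop. 1.

For part 2, fix a large number $N$, and let $t$ range over the probability vectors. By Lemma 1, the Jacobian $J$ of $x$ at $q$ has range $w^\perp$. So there is an affine map $t\mapsto v(t)$ with
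$$w_i\,(Jv(t))_i=N-(nN-1)t_i-\frac{w_ix_i(q)}{w\cdot x(q)},$$
because the right sides sum to zero. On the collision channel, $J$ annihilates the positive vector $(q_i(1-q_i))_i$, so we may also require $\sum_iv_i(t)=0$. The control $p(t)=q+\epsilon_0v(t)$ satisfies
$$w_i\big(x_i(p(t))-\lambda_i\big)=\epsilon_0\big(N-(nN-1)t_i\big)+O(\epsilon_0^2).\tag{15}$$
Part 1 applies uniformly in $t$.

For fixed $\rho$ near one, let $\Phi_i(t)=w_i\mathbb EQ_i/\mathbb E[w\cdot Q]$ under the control $p(t)$. These functions are continuous. Indeed, the transition probabilities are continuous in $p$, the stationary law is unique, and (12) gives tightness and uniform integrability.

Suppose that $t_i=0$. Whenever queue $i$ is non-empty, it is served at rate at least $x_i(p)$. Hence
$$\mathcal G(y_i^2)\le C-2\big(x_i(p)-\lambda_i\big)y_i.$$
By (15), $\mathbb EQ_i\le C/(N\epsilon_0)$ for $\rho$ near one. Thus $\Phi_i(t)\le C/N$, with $C$ independent of $N$. Choose $N$ so that $C/N<\min_i\phi_i$.

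The closed sets $F_i=\{t:\Phi_i(t)\ge\phi_i\}$ cover the simplex, and $t\in F_i$ implies $t_i>0$. Each face is therefore covered by the sets indexed by its vertices. By the Knaster–Kuratowski–Mazurkiewicz lemma, the sets $F_i$ have a common point. At that point $\Phi(t)=\phi$. ∎

For the collision channel we can also show that controls far from $q$ do no better, within the two classes considered in [1]. These are the sub-stochastic controls and the controls that are stable under the worst-case rates.

**Definition 4.** Let $\mathcal C_\rho$ be the set of controls for which the system is stable and either $\sum_ip_i\le1$ or $x(p)>\lambda$.

**Proposition 4 (optimal delay).** *On the collision channel, let $q$ be a positive probability vector and $w=\mathbf 1-q$. For any holding costs $\gamma_i>0$,*
$$\lim_{\rho\uparrow1}\,(1-\rho)\inf_{p\in\mathcal C_\rho}\sum_i\gamma_i\,\mathbb EQ_i=\frac{\sigma_*^2}{2\pi(q)}\,\min_i\frac{\gamma_i}{1-q_i}.$$

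*Proof.* The upper bound follows from Prop. 3, by letting $\phi$ approach a unit vector. For the lower bound, it suffices to show that every family of controls in $\mathcal C_\rho$ satisfies
$$\liminf_{\rho\uparrow1}\,(1-\rho)\,\mathbb E[w\cdot Q]\ge B_*.\tag{16}$$

**Step 1: a geometric inequality.** We claim that for all $p\in[0,1]^n$,
$$d(p)\equiv(\mathbf 1-p)\cdot\big(x(q)-x(p)\big)\ge0,\tag{17}$$
with equality only for $p=q$ or $p=\mathbf 1$. For probability vectors $p$, this is Post's supporting hyperplane inequality [7].

Note that $(\mathbf 1-p)\cdot x(p)=\pi(p)\sum_ip_i$, so the claim is clear if $\pi(p)=0$. By the root test of [1, Prop. 3], the polynomial $\prod_i(1+\delta x_i(q))-\delta$ has exactly one positive root, $\delta=1/\pi(q)$. It is positive at zero and at infinity, and hence positive at every other $\delta>0$.

Take $\delta=1/\pi(p)$. The $n$ numbers $(1-p_i)(1+\delta x_i(q))$ then have product at least one, so their sum is at least $n$. This is (17). Equality forces $\delta=1/\pi(q)$ and all $n$ numbers to equal one, which gives $p=q$.

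**Step 2: controls with $x(p)>\lambda$.** Here
$$0\le(\mathbf 1-p)\cdot\big(x(p)-\lambda\big)=(1-\rho)\,(\mathbf 1-p)\cdot x(q)-d(p).$$
So $d(p)\to0$. Since $x(\mathbf 1)=0$, Step 1 gives $p\to q$. The vector $x(p)-\lambda$ is positive, so the same display gives $\epsilon\le(1+o(1))\epsilon_0$, and also $\eta\le C\epsilon$. Now Prop. 1 yields (16).

**Step 3: controls with $\sum_ip_i\le1$.** Choose a probability vector $p'\ge p$, and let $w'=\mathbf 1-p'$. We claim that $w'\cdot x(v)\le\pi(p')$ whenever $0\le v\le p'$. Since $x$ is affine in each coordinate, it suffices to check the vectors $v$ that equal $p'$ on a set $T$ and vanish elsewhere. For these,
$$w'\cdot x(v)=\Big(1-\sum_{j\notin T}p'_j\Big)\prod_{j\in T}(1-p'_j)\le\pi(p').$$
Hence $Z'=w'\cdot y$ has drift at least $-\epsilon'$ in every state, where
$$\epsilon'=\pi(p')-w'\cdot\lambda=(1-\rho)\,w'\cdot x(q)-d(p').$$
Stability forces $\epsilon'\ge0$. By Step 1, $p'\to q$ and $\epsilon'\le(1+o(1))\epsilon_0$.

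We may assume that $\mathbb EZ'<\infty$. Then $Z'^2$ has mean drift zero, so $2\epsilon'\,\mathbb EZ'\ge\mathbb E\,\Gamma(Z')$. In stationarity $\mathbb ED=\lambda$, and at most one packet departs per slot. Therefore
$$\mathbb E\,\Gamma(Z')=\operatorname{Var}(w'\cdot A)+\sum_iw_i'^2\lambda_i-(w'\cdot\lambda)^2\to\sigma_*^2.$$
Since $w'\to w$, this gives (16). ∎

**Remark 2.** For the mean delay over all packets, take $\gamma_i=1$. The minimum is attained at the smallest $q_i$, which belongs to the user with the smallest arrival rate. The optimum is approached by lowering that user's contention probability slightly, so that its queue holds nearly all of the backlog. By (15), the excess rate of that user is then negative, so the worst-case criterion does not even certify these controls as stable.

## VI. Conclusion

An Aloha network tuned to the Pareto frontier pools its queues in heavy traffic, although no user observes any queue but its own. This determines the asymptotic law of the workload for any number of users. It also gives the first-order shape of the stability region of an efficient control, and the backlogs achievable by tuning it.

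Two problems are left open. The first is to extend Prop. 4 to all controls in $[0,1]^n$. This is tied to the stability conjecture, since it would rule out a control with bounded delay at a frontier point of $\Lambda$. The second is to find how $\beta$ and $C_*$ depend on $n$, which would connect (3) with the many-user regime of [6].

## References

[1] N. Xie, J. M. Walsh, and S. Weber, "Properties of an Aloha-like stability region," *IEEE Trans. Inf. Theory*, vol. 63, 2017. arXiv:1408.3469.

[2] B. Tsybakov and V. Mikhailov, "Ergodicity of the slotted Aloha system," *Probl. Peredachi Inf.*, vol. 15, no. 4, 1979.

[3] R. Rao and A. Ephremides, "On the stability of interacting queues in a multiple-access system," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[4] W. Szpankowski, "Stability conditions for some distributed systems: buffered random access systems," *Adv. Appl. Probab.*, vol. 26, 1994.

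[5] V. Anantharam, "The stability region of the finite-user slotted Aloha protocol," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[6] C. Bordenave, D. McDonald, and A. Proutière, "Asymptotic stability region of slotted-Aloha," arXiv:0809.5023.

[7] K. Post, "Convexity of the nonachievable rate region for the collision channel without feedback," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[8] P. Gupta and A. L. Stolyar, "Throughput region of random-access networks of general topology," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[9] M. Sidi and A. Segall, "Two interfering queues in packet-radio networks," *IEEE Trans. Commun.*, vol. 31, 1983.

[10] P. Nain, "Analysis of a two-node ALOHA network with infinite capacity buffers," in *Computer Networking and Performance Evaluation*, 1985.

[11] V. Naware, G. Mergen, and L. Tong, "Stability and delay of finite-user slotted ALOHA with multipacket reception," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

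[12] I. Dimitriou and N. Pappas, "Stable throughput and delay analysis of a random access network with queue-aware transmission," arXiv:1704.02902.

[13] W. Szpankowski, "Bounds for queue lengths in a contention packet broadcast system," *IEEE Trans. Commun.*, vol. 34, 1986.

[14] H. Takagi and L. Kleinrock, "Diffusion process approximation for the queueing delay in contention packet broadcasting systems," in *Performance of Computer-Communication Systems*, 1984.

[15] A. L. Stolyar, "MaxWeight scheduling in a generalized switch: state space collapse and workload minimization in heavy traffic," *Ann. Appl. Probab.*, vol. 14, 2004.

[16] K. Ramanan and M. I. Reiman, "The heavy traffic limit of an unbalanced generalized processor sharing model," *Ann. Appl. Probab.*, vol. 18, 2008.

[17] R. Atar and A. Budhiraja, "Diffusion limits in the quarter plane and non-semimartingale reflected Brownian motion," arXiv:2403.00320.

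[18] M. I. Reiman and R. J. Williams, "A boundary property of semimartingale reflecting Brownian motions," *Probab. Theory Related Fields*, vol. 77, 1988.

[19] S. R. S. Varadhan and R. J. Williams, "Brownian motion in a wedge with oblique reflection," *Comm. Pure Appl. Math.*, vol. 38, 1985.

[20] J. F. C. Kingman, "On queues in heavy traffic," *J. Roy. Statist. Soc. B*, vol. 24, 1962.

[21] R. E. Gaunt and N. Walton, "Stein's method for the single server queue in heavy traffic," *Statist. Probab. Lett.*, vol. 156, 2020.

[22] S. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.
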